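\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\CR}{{\cal R}}
\newcommand{\CE}{{\cal E}}
\newcommand{\CW}{{\cal W}}
\newcommand{\case}[1]{\vspace{0.4cm}\noindent\underline{\sl #1}\vspace{0.3cm}\par}

\begin{document}

\title{\bf The Leading $1/N$ Correction to the Entropy of Strongly Coupled
Noncommutative Yang--Mills Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute in closed form the leading non-planar correction to the free energy
and entropy of noncommutative ${\cal N}=4$ Yang--Mills theory at large 't~Hooft
coupling $\lambda$, for any ratio of the temperature to the noncommutativity
scale. It comes from the genus-one eight-derivative terms of the string
effective action, and exceeds the WKB estimate of Barb\'on and Rabinovici by a
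factor of order $\sqrt\lambda$. Noncommutativity first enhances this entropy,
to about four times its commutative value, and then makes it fall as $T^{-5}$
with a coefficient that we determine. Dualities account for all the dilaton and
flux couplings. We obtain the corresponding function for D4, D5 and D6-branes
with a magnetic $B$-field of any rank, and its high-temperature limit for
D2-branes.
\end{abstract}

\newpage

\section{\sf Introduction}

D-branes in a strong magnetic $B$-field have a decoupling limit in which they
carry a gauge theory on a noncommutative (NC) space, $[x^1,x^2]=i\theta$
\cite{SW}. Planar vacuum diagrams do not depend on $\theta$ \cite{planar}, and
neither does the horizon entropy of the dual black brane \cite{MR}. To see how
noncommutativity changes the number of thermal degrees of freedom one must go to
relative order $1/N^2$.

Barb\'on and Rabinovici \cite{BR} estimated this order at strong coupling, by
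treating the Hawking radiation around the black brane in the WKB approximation.
In four dimensions they found a free energy density of order $T^4$, multiplied
by a function which decreases monotonically with temperature and behaves
asymptotically as $1/(\lambda\theta^2T^4)$. They concluded that the non-planar
entropy vanishes at high temperature. A depletion of the non-planar sector was
later seen at weak coupling as well \cite{weak}.

Radiation is not the largest genus-one effect, however. At $\theta=0$ the
one-loop $R^4$ term gives a free energy density of order $\sqrt\lambda\,T^4$
\cite{GKT}. Cai and Ohta \cite{CO} pointed out that its evaluation in the NC
background requires all the couplings of the dilaton and fluxes that accompany
$R^4$. They used Morita equivalence instead, on a torus of area $V_2$, and found
the commutative term times a temperature-independent factor of order
$(\theta/V_2)^2$. This leaves open the answer on the plane. Very recently the
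complete bosonic eight-derivative actions have been constructed at tree level in
type II theory \cite{HILW1,HILW2} and in eleven dimensions \cite{BG}. The latter
paper obtains the genus-one thermodynamics of ordinary D0, D2 and D4-branes. To
our knowledge the dependence on $\theta$ has not been computed.

Our main result is that dependence. For the four-dimensional theory in a volume
$V_3$, the term of order $N^0$ in the free energy is
\be\label{main}
F_1=-\frac{5\pi^2}{1024}\,\sqrt\lambda\;V_3\,T^4\;\Phi(z),\qquad
z=\frac{\pi^2}{4}\,\lambda\,\theta^2\,T^4 ,
\ee
to leading order at large $\lambda$ and fixed $z$, where
\be\label{Phi}
\Phi(z)=1-\frac32 z+3z^2-3z^3\log\Big(1+\frac1z\Big)
+\frac{8z\,(5+26z+45z^2)}{15\,(1+z)^4}.
\ee
The estimate of \cite{BR} belongs to the next order in $\lambda^{-1/2}$. We find
that the leading entropy also vanishes at high temperature. Around the NC scale,
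on the other hand, the non-planar free energy and entropy are both enhanced.

We shall not need the explicit actions of \cite{HILW2,BG}. The genus-one term is
a superposition of duality images of the tree-level term, and each image can be
evaluated on an ordinary, asymptotically flat D3-brane. The use of $T$-duality
and boosts to carry $\alpha'$ corrections from one black brane to another is
familiar at tree level \cite{CMW}. Besides holography, $T$-duality and the
derivative expansion, we use three published properties of the $R^4$ invariant.
These are its form in the metric and five-form sector, its modular structure,
and its form after toroidal reduction. Each is stated where it is needed.

In section 2 we write the tree-level correction in a form suited to
superposition and derive (\ref{main}). In section 3 we extend the result to
$3\le p\le6$ and all ranks of the $B$-field, test it against three independent
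results, and find the high-temperature limit for $p=2$.

\section{\sf Local Evaluation of 1/N Corrections to the Entropy}

Let $n=7-p$. The black D$p$-brane with a $B$-field of equal strength in $r$
spatial planes, with coordinates ${\bf x}$, has the string metric and dilaton
\cite{MR}
\be\label{brane}
\begin{split}
ds^2&=H^{-1/2}\Big(-h\,dt^2+d{\bf y}^2+\frac{H}{H_1}\,d{\bf x}^2\Big)
+H^{1/2}\Big(\frac{d\rho^2}{h}+\rho^2d\Omega_{n+1}^2\Big),\\
e^{2\phi}&=g^2H^{(3-p)/2}\,(H/H_1)^r ,
\end{split}
\ee
where
\be
u=(\rho_0/\rho)^n,\qquad h=1-u,\qquad H=1+su,\qquad H_1=1+s_1u,\qquad
s_1=s\cos^2\vartheta .
\ee
Let $V$ be the coordinate volume of the brane. The decoupling limit is
$\alpha'\to0$ at fixed
\be
U_0=\frac{\rho_0}{\alpha'},\quad \lambda=\alpha'^2U_0^n\,s,\quad
\theta=2\pi\alpha'\tan\vartheta,\quad G_s=\frac{g}{\cos^r\vartheta},\quad
V_p=\frac{V}{\cos^{2r}\vartheta}.
\ee
Charge quantization gives
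$\lambda=(2\sqrt\pi)^{5-p}\,\Gamma(n/2)\,G_sN\alpha'^{(p-3)/2}$. In this limit
$s\to\infty$ and
\be\label{limit}
T=\frac{n}{4\pi}\sqrt{\frac{U_0^{5-p}}{\lambda}},\qquad
z\equiv\frac1{s_1}=\frac{\theta^2U_0^n}{4\pi^2\lambda},\qquad
\cos^2\vartheta\,\frac{H}{H_1}\;\longrightarrow\;\hat f=\frac{u}{u+z}.
\ee

At fixed $z$, the squared curvature radius at the horizon is of order $U_0/T$ in
string units. A local genus-one term with $2j$ derivatives therefore contributes
$V_pT^{p+1}(U_0/T)^{5-j}$ to the free energy, and supersymmetry forbids $j<4$.
The loop of massless fields, which contains the Hawking radiation, is of order
$V_pT^{p+1}$ up to logarithms. So the eight-derivative terms dominate at strong
coupling, and $F_1$ will denote their contribution.

To first order, the shift of the free energy at fixed temperature and charges is
minus the spatial integral of the new Lagrangian on the uncorrected solution
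\cite{RS}. We evaluate it on (\ref{brane}) and take the decoupling limit
afterwards. Covariant total derivatives then drop out, since the horizon is
smooth and a seven-derivative current has no flux at infinity for $n<6$.

We begin with the tree-level term for a D3-brane without $B$-field, smeared over
$4-n$ directions ${\bf w}$, where $1\le n\le4$. In Euclidean time,
\be\label{d3}
ds^2=H^{-1/2}(h\,dt^2+d{\bf y}_3^2)+H^{1/2}ds_6^2,\qquad
ds_6^2=\frac{d\rho^2}{h}+\rho^2d\Omega_{n+1}^2+d{\bf w}^2 .
\ee
(The supertrace formula of \cite{HILW1} offers another route to this tree-level
input, through smeared D0-branes.)

When only the metric and five-form are excited, the tree-level Lagrangian is
\cite{GS,Paulos}
\be\label{tree}
\frac{\zeta(3)\alpha'^3}{8}\,\frac{\CW}{16\pi G},\qquad
\CW\propto\int d^{16}\Theta\;\CR(\Theta)^4,\qquad 16\pi G=(2\pi)^7\alpha'^4g^2 .
\ee
Here $\Theta$ is a chiral spinor and $\CR(\Theta)$ is quartic in it, with
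coefficients in $\Lambda^4{\bf16}={\bf770}\oplus{\bf1050}$. The ${\bf770}$ is the
Weyl tensor, and the ${\bf1050}$ is a projection of $\nabla F_5$ and $F_5^2$.
The polynomial $\CR$ vanishes on $AdS_5\times{\bf S}^5$, and on an extremal
D3-brane it contains only the eight components of $\Theta$ of one world-volume
chirality \cite{GS}. The normalization is such that, for $F_5=0$ \cite{GKT},
\be\label{weyl}
\CW=C^{hmnk}C_{pmnq}C_h{}^{rsp}C^q{}_{rsk}
+\tfrac12\,C^{hkmn}C_{pqmn}C_h{}^{rsp}C^q{}_{rsk}.
\ee
We now show that (\ref{weyl}) suffices to find $\CW$ on (\ref{d3}).

Let $i,j$ label the directions of $ds_6^2$, and $a,b$ those of ${\bf y}$. The
metric $h\,dt^2+ds_6^2$ is Ricci flat, so the Ricci tensor of $ds_6^2$ is
$R_{ij}=\nabla_i\nabla_j\sqrt h/\sqrt h$ and is traceless. Define
\be
\beta_i=\partial_i\log\sqrt h,\qquad \xi=\frac{d\log H}{d\log h}=-\frac{sh}{H},
\qquad Y_{ij}=\xi\,\beta_i\beta_j,\qquad Z_{ij}=R_{ij}-3Y_{ij}.
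\ee
They satisfy $\nabla_i\beta_j=R_{ij}-\beta_i\beta_j$ and
$\partial_i\xi=2\xi(1-\xi)\beta_i$. The conformally equivalent metric
$H^{-1/2}ds^2$ is a warped product over $ds_6^2$. Its curvature in an orthonormal
frame, with no sum on $a,b$, is $\hat R_{ijkl}=R_{ijkl}$ and
\be\label{curv}
\begin{aligned}
\hat R_{aiaj}&=\xi Z_{ij}+Y_{ij},&\qquad \hat R_{titj}&=(\xi-1)Z_{ij},\\
\hat R_{abab}&=-\xi\,{\rm tr}\,Y,&\qquad \hat R_{tata}&=(1-\xi)\,{\rm tr}\,Y .
\end{aligned}
\ee

Under $SO(4)\times SO(6)$ the spinor splits into $\Theta_+$ in
$({\bf2},{\bf1};{\bf4})$ and $\Theta_-$ in $({\bf1},{\bf2};\bar{\bf4})$. The
symmetry $(t,{\bf y})\to-(t,{\bf y})$ allows only terms $\Theta_+^4$,
$\Theta_+^2\Theta_-^2$ and $\Theta_-^4$ in $\CR$, which we call $\CR_+$, $\CR_0$
and $\CR_-$. They must also be invariant under rotations of ${\bf y}$. The
representations which contain such invariants are
\be
\CR_\pm:\ ({\bf1},{\bf1};{\bf20'}),\qquad
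\CR_0:\ ({\bf1},{\bf1};{\bf1}+{\bf15}+{\bf84})+({\bf3},{\bf3};{\bf1}+{\bf15}+{\bf20'}).
\ee
The two ${\bf15}$'s vanish, because the isotropy group $S(O(n+1)\times O(4-n))$
of the solution preserves no two-form on the six-dimensional space.

The rest of $\CR_0$ lies in the Weyl tensor. The ${\bf84}$ is the Weyl tensor of
$ds_6^2$. The $({\bf3},{\bf3})$ components are built from
$\hat R_{aiaj}-\hat R_{titj}=Z_{ij}+Y_{ij}$ and
$\hat R_{tata}-\hat R_{abab}={\rm tr}\,Y$. The singlet is the average sectional
curvature of world-volume planes, minus twice that of mixed planes, plus that of
transverse planes. It equals
$(\frac12-\xi){\rm tr}\,Y-2(\frac14-\frac12\xi){\rm tr}\,Y=0$. Hence $\CR_0$
depends on $\xi$ only through $Y$.

The coefficients of $\CR_\pm$ are the sum and the difference of one ${\bf20'}$
from the Weyl tensor and one from the five-form. The first is the traceless part
of
\be
\tfrac14\big(\hat R_{titj}+3\hat R_{aiaj}\big)-\tfrac14R_{ij}=(\xi-\tfrac12)Z_{ij}.
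\ee
For the second, note that $F_5$ is proportional to the self-dual part of
${\rm vol}_4\wedge\varphi$, with $\varphi_i=\sqrt{\xi(\xi-1)}\,\beta_i$. At each
point it has the same algebraic form as in $AdS_5\times{\bf S}^5$, so $F_5^2$
does not contribute. The derivative of $\varphi$ in the metric $H^{1/2}ds_6^2$ is
$\sqrt{\xi(\xi-1)}\,Z_{ij}$ plus a pure trace. Therefore
\be
\CR_\pm\propto\Big(\xi-\tfrac12\pm c\sqrt{\xi(\xi-1)}\Big)\,Z_{ij}\,(\Theta_\pm^4)^{ij}
\ee
for some constant $c$. One of the two must vanish in the extremal limit, where
$\xi\to-\infty$ at finite $\xi Z_{ij}$, and so $c^2=1$.

The integral (\ref{tree}) needs eight $\Theta_+$ and eight $\Theta_-$, so
$\CR_\pm$ enter only through their product. The factor that this product
carries is
\be
(\xi-\tfrac12)^2-\xi(\xi-1)=\tfrac14 .
\ee
All explicit dependence on $\xi$ has cancelled. Restoring the conformal factor,
\be\label{Wn}
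\CW=H^{-2}\sum_{j=0}^4w_j\,k^{4-j}v^j,\qquad k=\frac{u}{\rho^2},\qquad
v=\tfrac14{\rm tr}\,Y=-\frac{n^2}{16}\,k\,\Big(1-\frac1H\Big),
\ee
where $k$ sets the curvature of $ds_6^2$ and the numbers $w_j$ do not depend on
$s$.

We may therefore compute the $w_j$ at $s=-1$, where $H=h$ and $\xi=1$. There the
five-form vanishes, the metric is Ricci flat, and $v/k$ still takes a continuum
of values. The Weyl tensor is diagonal,
$C_{IJKL}=H^{-1/2}K_{IJ}(\delta_{IK}\delta_{JL}-\delta_{IL}\delta_{JK})$ with
$K_{II}=0$. Let $A$ stand for any of the $5-n$ directions $(t,{\bf w})$, $B$ for
any of the three ${\bf y}$, and $S$ for any of the $n+1$ angles. For distinct
directions,
\be
\begin{gathered}
K_{AA}=K_{BB}=-K_{AB}=-v,\qquad K_{BS}=-K_{AS}=\tfrac n4k+v,\qquad
K_{SS}=\tfrac{2-n}{2}k-v,\\
K_{\rho A}=\tfrac{n(n+1)}4k+2v,\qquad K_{\rho B}=-\tfrac{n(n+1)}4k-4v,\qquad
K_{\rho S}=\tfrac{n(n-2)}4k+2v .
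\end{gathered}
\ee
With $M_{IJ}=\sum_LK_{IL}K_{LJ}$, the contraction (\ref{weyl}) becomes
\be\label{diag}
H^2\,\CW=\sum_IM_{II}^2+2\sum_{I,J}K_{IJ}^2M_{IJ}-\sum_{I,J}K_{IJ}^4 .
\ee
For example, for $n=4$ and in units $k+v=1$, the three sums are
\begin{align*}
\textstyle\sum M_{II}^2&=18720-18000v+9120v^2-2400v^3+336v^4,\\
\textstyle\sum K_{IJ}^2M_{IJ}&=-180+1680v-720v^2+12v^4,\\
\textstyle\sum K_{IJ}^4&=5220-6000v+3600v^2-1200v^3+180v^4 .
\end{align*}
Expanding (\ref{diag}) in $k$ and $v$ for each $n$ gives
\be\label{table}
\begin{array}{c|ccccc}
n&w_0&w_1&w_2&w_3&w_4\\ \hline
4&13140&43920&57000&33600&7560\\
3&2070&10152&20880&20160&7560\\
2&180&1440&5400&10080&7560\\
1&9/2&72&660&3360&7560
\end{array}
\ee
As a check, the near-horizon D3-brane has $n=4$ and $v=-k$. The alternating sum
of the first row is $180$, the value found for that background in \cite{GKT}.

Finally we rewrite (\ref{Wn}) so that $s$ enters through a single function on
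which everything depends linearly. Let $D=u\,\partial_u$ and
$(\sigma)_j=\sigma(\sigma+1)\cdots(\sigma+j-1)$. Then
\be
(-D)_j\,H^{-3/2}=(-u)^j\partial_u^jH^{-3/2}=(\tfrac32)_j\Big(1-\frac1H\Big)^jH^{-3/2}.
\ee
Define a polynomial and a linear functional by
\be\label{func}
P_n(\sigma)=\sum_{j=0}^4w_j\Big(-\frac{n^2}{16}\Big)^j\frac{(\sigma)_j}{(\frac32)_j},
\qquad
\langle E\rangle_n=\frac1n\int_0^1du\;u^{2+6/n}\,P_n(-D)\,E(u).
\ee
The volume element of (\ref{d3}) is $H^{1/2}\rho^{n+1}$, so the tree-level shift
of the free energy is
\be\label{dFtree}
\delta F_{\rm tree}=-{\cal A}\;\zeta(3)\,\big\langle H^{-3/2}\big\rangle_n,\qquad
{\cal A}=\frac{\alpha'^3}{8}\,\frac{V\,\Omega_{n+1}\,\rho_0^{n-6}}{16\pi G},
\ee
where $\Omega_{n+1}$ is the volume of the unit sphere.

\subsection{\sf The Basic Example: D3-branes}

We now take $p=3$, $r=1$ and use the modular structure of the type IIB action
\cite{modular}. In Einstein frame, the terms of order $\alpha'^3$ are
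$SL(2,\mathbb R)$-covariant monomials in the fields, multiplied by the forms
\be
f_w(\tau)=\sum_{(m,l)\ne(0,0)}
\frac{({\rm Im}\,\tau)^{3/2}}{(m+l\tau)^{3/2+w}\,(m+l\bar\tau)^{3/2-w}},
\ee
with $w$ fixed by the $U(1)$ charge of the monomial. The terms with $l=0$ make up
the tree-level action. Those with $l\neq0$ give the genus-one action when the sum
over $m$ is replaced by an integral, and the remainder is due to D-instantons.

The summand $(m,l)$ of the action is thus the summand $(1,0)$, evaluated on
fields transformed by an $SL(2,\mathbb R)$ matrix with lower row $(l,m)$. This
matrix is the product of an axion shift, a rescaling, and a rotation which fixes
the asymptotic value $\tau=i/g$. The shift leaves the tree-level action
invariant, and the rescaling multiplies it by $(m^2+l^2/g^2)^{-3/2}$. The
rotation has angle $\tan\psi=l/(gm)$. It preserves the Einstein metric of
(\ref{brane}) and multiplies $e^\phi$ by $H_*/H$, where
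\be
H_*=H\cos^2\psi+H_1\sin^2\psi\equiv1+s_*u,\qquad s_1\le s_*\le s .
\ee
The outcome is the black (F1,\,D1,\,D3) bound state \cite{bound},
\be\label{fdd}
\begin{gathered}
ds^2=H_*^{1/2}\Big(\frac{-h\,dt^2+dy^2}{H}+\frac{d{\bf x}^2}{H_1}+ds_6^2\Big),
\qquad e^{2\phi}=\frac{g^2H_*^2}{HH_1},\\
B_{12}=\sqrt{s_1(s_*-s_1)}\;\frac{u}{H_1},\qquad
B_{ty}=\sqrt{(1+s)(s-s_*)}\;\frac{u}{H},
\end{gathered}
\ee
up to orientations and constant shifts of $B$. Its D3, D1 and F1 charges are
proportional to $\sqrt{1+s}$ times $\sqrt{s_1}$, $\sqrt{s_*-s_1}$ and
$\sqrt{s-s_*}$.

The same solution is reached from the ordinary D3-brane with harmonic function
$H_*$, without using $S$-duality. First $T$-dualize along $x^2$, rotate the
${\bf x}$ plane by $\chi$ and dualize back. Then $T$-dualize along $y$, boost
with rapidity $\gamma$ and dualize back. Buscher's rules give (\ref{fdd}), with
\be\label{boost}
H_1=H_*\cos^2\chi+\sin^2\chi,\qquad H=H_*\cosh^2\gamma-h\sinh^2\gamma ,
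\ee
that is, $\cos^2\chi=s_1/s_*$ and $\cosh^2\gamma=(1+s)/(1+s_*)$. The rotation and
the boost have unit Jacobian. Each $T$-duality is along a spacelike direction
which nowhere degenerates, so it changes the on-shell tree-level Lagrangian at
most by the divergence of a smooth current. Hence the tree-level shift for
(\ref{fdd}) is (\ref{dFtree}) with $H_*$ in place of $H$.

Since $(m^2+l^2/g^2)H_*=m^2H+l^2H_1/g^2$, the complete correction of order
$\alpha'^3$ is
\be\label{all}
\delta F=-{\cal A}\,\Big\langle\,\frac12\sum_{(m,l)\ne(0,0)}
\big(m^2H+l^2H_1/g^2\big)^{-3/2}\Big\rangle_4 .
\ee
The sum converges absolutely, together with its $D$-derivatives. This expression
includes the D-instantons, at zero vacuum angle. The terms $l=0$ reproduce
(\ref{dFtree}), with no dependence on $\theta$, in agreement with \cite{CO}. For
$l\ne0$ we use $\int dm\,(am^2+b)^{-3/2}=2/(b\sqrt a)$ and obtain
\be\label{F1}
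F_1=-{\cal A}\;\frac{\pi^2}{3}\,\big\langle e^{2\phi}H^{-3/2}\big\rangle_n ,
\ee
so far for $n=4$. The effect of all the dilaton and three-form couplings is that
$e^{2\phi}$ stands to the right of the operator $P_n(-D)$.

In the decoupling limit
$e^{2\phi}H^{-3/2}\to G_s^2\,(su)^{-3/2}\hat f$. After removing the factor
$s^{-3/2}$ the integrand is bounded by a constant times $u^2$, so the limit
commutes with the integral. The first row of (\ref{table}) gives
\be
P_4(\tfrac32-D)=180+32\,(D+3)\,D\,(2D+3)(2D+7).
\ee
The second term integrates to a horizon value, because
$u^2(D+3)E=\partial_u(u^3E)$. With $\Omega_5=\pi^3$ and $U_0=\pi\sqrt\lambda\,T$
we arrive at (\ref{main}), where
\be\label{Phi2}
\Phi(z)=3\int_0^1du\,u^2\hat f+\frac8{15}\,D(2D+3)(2D+7)\hat f\,\Big|_{u=1}.
\ee
Using $D\hat f=\hat f(1-\hat f)$, the horizon term is
$\frac8{15}\hat f(1-\hat f)(45-64\hat f+24\hat f^2)$ at $\hat f=1/(1+z)$. This
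gives (\ref{Phi}). Since $\Phi(0)=1$, we recover the commutative result of
\cite{GKT}.

The entropy $S_1=-\partial F_1/\partial T$ is
\be\label{S1}
\begin{gathered}
S_1=\frac{5\pi^2}{256}\sqrt\lambda\;V_3T^3\,\Sigma(z),\\
\Sigma=\frac{d(z\Phi)}{dz}=3\int_0^1\frac{u^4\,du}{(u+z)^2}
+\frac{16z\,(5+34z+77z^2)}{15\,(1+z)^5}.
\end{gathered}
\ee
It is positive at all temperatures. At low temperature
$\Phi=1+\frac76z+\dots$ and $\Sigma=1+\frac73z+\dots$, so noncommutativity
initially increases the non-planar correction. At the NC scale,
\be
\Phi(1)=\tfrac{151}{30}-3\log2\approx2.95,\qquad
\Sigma(1)=\tfrac{371}{30}-12\log2\approx4.05,
\ee
and $\Sigma$ still exceeds one at $z=6$. The enhancement comes entirely from the
horizon term in (\ref{Phi2}). Weighting the commutative integrand with the local
string coupling would give only the first term, which decreases monotonically,
as the WKB integral of \cite{BR} does.

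For $z\gg1$ we have $\Phi=\frac{99}{4z}-\frac{1241}{15z^2}+\dots$, and so
\be\label{high}
F_1\longrightarrow-\frac{495}{1024}\,\frac{V_3}{\sqrt\lambda\;\theta^2},\qquad
S_1\longrightarrow\frac{1241}{48\pi^2}\,\frac{V_3}{\lambda^{3/2}\,\theta^4\,T^5}.
\ee
Here and below, large $z$ is taken after the large $N$ and strong-coupling
limits. The free energy saturates and the entropy vanishes, as \cite{BR} found
for the radiation.

\section{\sf Generalizations}

We now show that (\ref{F1}) holds for $3\le p\le6$ and every rank. Reduce the
theory along the $p$ spatial directions of the brane. This gives maximal
supergravity in $d=10-p$ dimensions, with scalars in a symmetric space
${\cal G}/{\cal K}$, and (\ref{brane}) becomes a charged black hole. The rotation
by $\psi$ of the previous section is replaced by the group ${\cal K}$ which fixes
the asymptotic scalars.

\subsection{\sf Planar Thermodynamics}

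The $B$-field in (\ref{brane}) can be removed by $T$-dualities and rotations.
Further $T$-dualities lead to the smeared D3-brane (\ref{d3}), or to a smeared
D0-brane, with the same $\rho_0$ and $s$. All these solutions lie in one orbit of
${\cal K}$, and their planar correction is (\ref{dFtree}), for any $\theta$ and
$r$.

We need one more family in this orbit. The smeared D0-brane lifts to a neutral
black brane boosted along the eleventh dimension. Rotating the direction of the
boost by an angle $\psi$, towards one of the smeared directions, is an element of
${\cal K}$. In ten dimensions the result is a smeared D0-brane with parameter
$s_*=s\cos^2\psi$, boosted with the rapidity $\gamma$ of (\ref{boost})
\cite{RT}. The boost does not change the Lagrangian, so the tree-level shift for
this family is
\be\label{family}
-{\cal A}\,\zeta(3)\,\big\langle(1+s_*u)^{-3/2}\big\rangle_n,\qquad 0\le s_*\le s .
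\ee

Throughout the orbit the $d$-dimensional Einstein metric is
$H^{1/(d-2)}d\bar s^2$, and the $d$-dimensional string metric is
$\Lambda\,d\bar s^2$ for some $\Lambda(u)$, where
\be
d\bar s^2=-\frac hH\,dt^2+\frac{d\rho^2}h+\rho^2d\Omega_{n+1}^2 .
\ee
Let $\CE$ be the coefficient of $R^4$ in Einstein frame, relative to the Einstein
term and in units of $\alpha'^3/8$. A Weyl rescaling shows that, on the solution,
\be\label{E}
\CE=H^{3/(d-2)}E,\qquad E_{\rm tree}=\zeta(3)\,\Lambda^{-3},\qquad
E_{\rm genus\ one}=\frac{\pi^2}3\,e^{2\phi}\Lambda^{-3}.
\ee
For (\ref{brane}) we have $\Lambda=H^{1/2}$, and for the boosted D0-branes
$\Lambda=(1+s_*u)^{1/2}$. So (\ref{family}) states that
$\delta F=-{\cal A}\langle E\rangle_n$ on this family at tree level.

\subsection{\sf Genus-One Corrections to the Entropy}

The reduced tree-level and genus-one actions are both supersymmetry invariants of
$R^4$ type. For $4\le d\le7$ such an invariant is determined by its function
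$\CE$ on ${\cal G}/{\cal K}$, and has the form \cite{BV}
\be\label{grad}
\sum_j\nabla^j\CE\cdot L_j .
\ee
The sum is finite, and the $L_j$ are ${\cal K}$-covariant polynomials in the
fields which do not depend on $\CE$. The function $\CE$ obeys the
${\cal G}$-invariant differential equations of the minimal representation
\cite{BV,minrep}. These reduce its $j$-th symmetrized derivative, modulo lower
derivatives, to a single irreducible representation of ${\cal K}$, the highest
one in the $j$-th symmetric power of the tangent space.

Rotate any solution in the orbit to a fixed reference solution, and transform
$\CE$ accordingly. The reference solution is invariant under the stabilizer
${\cal K}_0$ of its charge, which is of half-BPS type \cite{FM}:
\be
\begin{array}{c|cccc}
p&3&4&5&6\\ \hline
{\cal K}&SO(5)&SO(5)^2&USp(8)&SU(8)\\
{\cal K}_0&SO(3)\times SO(2)&SO(5)&USp(4)^2&USp(8)
\end{array}
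\ee
Its scalars move along a geodesic with affine parameter $\log H$ and
${\cal K}_0$-invariant tangent $e$.

Each column is a symmetric pair, so an irreducible representation of ${\cal K}$
contains at most one ${\cal K}_0$-invariant vector, up to scale. In the
representation just described this vector is the projection of $e^{\otimes j}$,
which is non-zero because the Cartan product has no zero divisors. On the
solution $L_j$ is ${\cal K}_0$-invariant, and so is proportional to it. By
induction on $j$, (\ref{grad}) involves only the derivatives of $\CE$ along the
geodesic. At fixed $\rho_0$ and $s>0$ we therefore have
\be\label{lin}
\delta F=\sum_j\int_0^1du\;\ell_j(u)\,\partial_u^jE(u),
\ee
with the same functions $\ell_j$ for every member of the orbit and for both
invariants. The $\ell_j$ are integrable, since the $L_j$ are regular at the
horizon and fall off at least as $\rho^{-8}$.

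Both (\ref{lin}) and $-{\cal A}\langle E\rangle_n$ are continuous linear
functionals on $C^\infty[0,1]$. By (\ref{family}) they agree on
$(1+s_*u)^{-3/2}$ for $0\le s_*\le s$. Differentiating at $s_*=0$ shows that they
agree on every power of $u$. Polynomials are dense, so the two functionals are
equal:
\be\label{master}
\delta F=-{\cal A}\,\langle E\rangle_n .
\ee
Inserting the genus-one function (\ref{E}) gives (\ref{F1}) for $3\le p\le6$. For
$p=3$ this is a second derivation.

In the decoupling limit $e^{2\phi}H^{-3/2}\to G_s^2(su)^{-p/2}\hat f^r$, and we
obtain
\be\label{general}
\begin{gathered}
F_1=-\frac{\pi^2\,\Omega_{8-p}}{24\,(2\pi)^7}\;V_p\,U_0
\Big(\frac{4\pi T}{7-p}\Big)^pJ_{p,r}(z),\\
J_{p,r}=\frac1n\int_0^1du\;u^{\kappa-1}P_n\big(\tfrac p2-D\big)\hat f^r ,
\qquad \kappa=3+\frac6n-\frac p2 .
\end{gathered}
\ee
For $p=3,4,5,6$ we have $\kappa=3,3,\frac72,6$, so the limit again commutes with
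the integral. Dividing $P_n(\frac p2-D)$ by $D+\kappa$ reduces $J_{p,r}$ to one
elementary integral and a horizon term, as in $J_{3,1}=15\,\Phi$. At large $z$,
\be\label{large}
J_{p,r}\longrightarrow\frac{P_n(\frac p2-r)}{n\,(\kappa+r)}\;\frac1{z^r}.
\ee
The power $z^{-r}$ is the one estimated in \cite{BR}. It now has a definite
coefficient and multiplies a term which is larger by a factor of order $U_0/T$.
We give the remaining cases explicitly. The first three each come with a test of
(\ref{master}) on a function $E$ outside the family used to derive it.

\case{D4-branes}

The second row of (\ref{table}) gives
\be
\begin{gathered}
P_3(2-D)=\tfrac9{512}\big[400+(D+3)\,Q(D)\big],\\
Q(D)=729D^3+3159D^2+2538D-72,
\end{gathered}
\ee
so that
\be
J_{4,r}=\frac3{512}\Big[400\int_0^1du\,u^2\hat f^r+Q(D)\hat f^r\,\Big|_{u=1}\Big].
\ee
The leading planar free energy is $F_0=-V\Omega_4\rho_0^3/(32\pi G)$, and
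$F_1/F_0=J_{4,r}/(12N^2)$. Both $F_0$ and $z$ scale as $T^6$. At high temperature,
\be
J_{4,1}=\frac{9681}{256\,z}-\frac{138}{z^2}+\dots,\qquad
J_{4,2}=\frac{138}{z^2}+\dots
\ee
Thus $S_1$ falls as $T^{-7}$ for both ranks. It is asymptotically positive for
$r=1$ and negative for $r=2$.

At $\theta=0$ we find $F_1/F_0=23/(768N^2)$, which is also the correction for
M5-branes. It comes from $P_3(2)=207/64$. The Weyl term (\ref{weyl}) alone,
evaluated on the near-horizon M5-brane as in \cite{GKT}, would replace this
number by $3285/64$. The ratio is $365/23\approx15.9$, in agreement with the
factor of sixteen reported in \cite{BG} from the complete eleven-dimensional
action.

\case{D5-branes}

Here the polynomial factorizes,
$P_2(\sigma)=\frac12(\sigma-3)(\sigma-4)(\sigma-5)(\sigma-6)$, and the result is a
pure horizon term:
\be
J_{5,r}=\frac1{32}\,(2D+1)(2D+3)(2D+5)\,\hat f^r\,\Big|_{u=1}.
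\ee
It starts at $15/32$ and behaves at large $z$ as $105/(32z)$ for $r=1$ and
$315/(32z^2)$ for $r=2$. The leading temperature is independent of the energy, so
the result should be read as a shift $-F_1/T$ of the entropy at fixed energy,
with $z$ measuring the energy density.

The NS5-brane lies in the same orbit and has $\Lambda=H$. By (\ref{master}), its
near-horizon tree-level correction is proportional to $P_2(3)$. This vanishes, as
it must: the background is an exact conformal field theory with an uncorrected
Hagedorn temperature \cite{MS}.

\case{D6-branes}

The last row of (\ref{table}) gives
$512\,P_1(3-D)=360+(D+6)\,D\,(D^2+8D+39)$, and
\be
J_{6,r}=\frac1{512}\Big[360\int_0^1du\,u^5\hat f^r
+D(D^2+8D+39)\hat f^r\,\Big|_{u=1}\Big].
\ee
The coefficients in (\ref{large}) are $87/448$, $163/512$ and $1/2$ for
$r=1,2,3$.

At $\theta=0$ the near-horizon solution lifts to flat space times a
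$\mathbb Z_N$ quotient of the five-dimensional Schwarzschild metric, with radius
$2\rho\sqrt H$. The correction can then be computed in eleven dimensions from
(\ref{weyl}) alone, since there is no flux and the Euler density vanishes. One
finds $\CW=180\,u^4/(2\rho\sqrt H)^8$, with volume element $H\rho^2$. This agrees
with $P_1(3)=180/256$.

For $p=5,6$ our statements concern the local term only. The massless loop is
sensitive to large distances in these cases, and can diverge at low rank
\cite{BR}.

\case{D2-branes}

This case is not covered by the argument above. It is not $T$-dual to (\ref{d3}),
and there are two distinct types of $R^4$ invariant in $d=8$ \cite{BV}. We can
still find the high-temperature limit exactly.

For $p=2$, $r=1$, the eleven-dimensional lift of (\ref{brane}) is a smeared
M2-brane with harmonic function $H_1$, boosted along the eleventh dimension with
$\cosh^2\gamma=(1+s)/(1+s_1)$ \cite{RT}. The genus-one action is covariant in
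eleven dimensions, so the boost drops out. As $z=1/s_1\to\infty$ the membrane
charge goes to zero, and the metric becomes eight-dimensional Schwarzschild times
flat space. Only the gravitational terms survive. For a diagonal Ricci-flat
curvature they are obtained from (\ref{tree}) by replacing $\zeta(3)\CW$ with
$\frac13\pi^2g^2(\CW+4e_4)$ \cite{Tseytlin,BG}. The Euler term $e_4$ is the sum of
products of four $K_{IJ}$ over all sets of four disjoint pairs of directions.

With six angles, $K_{t\rho}=15k$, $K_{tS}=K_{\rho S}=-\frac52k$ and $K_{SS}=k$.
Equation (\ref{diag}) gives $\CW=\frac{114345}2k^4$, and
$e_4=(15\cdot15+90\cdot\frac{25}4)k^4=\frac{1575}2k^4$. Since
$\int d\rho\,\rho^6k^4=1/(21\rho_0)$, the first line of (\ref{general}) holds with
\be
J_{2,1}\longrightarrow\frac{5745}{2\,z}.
\ee
Here $z\propto T^{10/3}$, so $F_1\propto-T^{-2/3}$, and $S_1$ approaches zero from
below as $T^{-5/3}$. We have not determined $J_{2,1}$ at finite $z$. By the
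argument just given, it equals $1/z$ times the corresponding integral for the
asymptotically flat smeared M2-brane, to which the action of \cite{BG} could be
applied.

\end{document}
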